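\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{reduction}{Reduction}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\edgebip}{\textsc{Edge Bipartization}\xspace}
\newcommand{\rootbal}{\textsc{Rooted Balancing}\xspace}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Goal:} #3\end{minipage}}\medskip}

\title{Edge Bipartization faster than $2^k$, without iterative compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \edgebip consists of a graph and an integer $k$, and the task is to destroy all odd cycles by removing at most $k$ edges. Pilipczuk, Pilipczuk, and Wrochna broke the $2^k$ barrier for this problem with an $\Oh(1.977^k\cdot nm)$-time algorithm, which combines iterative compression, LP-guided branching, and a long case analysis.

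We give a short proof of their theorem, with the better bound $\Oh(1.91^k\cdot nm)$. The algorithm works directly on a signed graph. It has three reduction rules and one branching rule, and the only outside tool it needs is the Ford--Fulkerson algorithm.
\end{abstract}

\section{Introduction}

In \edgebip we receive a graph $G$ with $n$ vertices and $m$ edges, together with an integer $k$, and we must decide whether $G$ has a bipartite subgraph that misses at most $k$ of its edges. Reed, Smith, and Vetta~\cite{rsv} invented iterative compression to handle the vertex-deletion version, and Guo et al.~\cite{guo} used it to solve \edgebip in time $\Oh(2^k\cdot m^2)$. Their algorithm turns a solution of size $k+1$ into $k+1$ pairs of terminals, and computes a minimum cut for every orientation of these pairs.

A second approach to cut problems is \emph{LP-guided branching}~\cite{guillemot,cppw,lnrrs,iwy}, where progress is measured by the gap between the budget and the optimum of a relaxation. For \edgebip, the relaxation of Iwata, Wahlstr\"om, and Yoshida~\cite{iwy} allows a vertex to stay uncolored. It is the one known in quadratic $0$--$1$ optimization as roof duality~\cite{hhs,kolmogorov}. Plain branching guided by it takes time $\Oh(4^k\cdot m)$.

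Pilipczuk, Pilipczuk, and Wrochna~\cite{ppw} combined the two approaches and reached $\Oh(1.977^k\cdot nm)$, the best bound we are aware of. Their potential has three components: the number of unresolved terminal pairs, the gap, and the budget. Most of their proof examines the possible surroundings of the two terminals of a pair.

\paragraph*{Our results and techniques.}
We show that the terminals can be dispensed with, and that the bound improves as a result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that solves \edgebip in time $\Oh(1.91^k\cdot nm)$, and hence in time $\Oh(1.977^k\cdot nm)$.
\end{theorem}

We keep all colored vertices merged into one \emph{root} of a signed graph, and we branch on the color of a single vertex. The gap, counted in half-edges, is initially at most $2k$. If it dropped by exactly $2$ in every branch, we would get $2^k$ leaves, so we need to do only slightly better than that.

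After the reductions, a drop of $1$ is possible only at a \emph{light} vertex, that is, one with $p$ edges to the root and $p+1$ other edges. Moreover, if the gap drops by only $2$ in one branch, then the budget drops in the other. We therefore branch on \emph{any} vertex that is not light. The single configuration that would still give $2^k$ occurs at a vertex of degree three, and a reduction removes it. Finally, if all vertices are light, then the budget drops quickly in both branches.

Several ingredients come from~\cite{ppw}: the use of the budget in the potential, the cancelling of conflicting edges (their Boundary Reduction), the majority rule, and the link between a small drop of the gap and cancellations in the opposite branch. Our Tight Pair Reduction plays the role of their Excess-1 and Excess-2 Reductions. It is also close to the \emph{probing} technique for roof duality~\cite{bht,rkls}. Our Degree-Three Reduction resembles some merging steps in their case analysis. Our contribution is the choice of the branching vertex and its analysis, which make terminals unnecessary. All ingredients are proved below.

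\paragraph*{Organization of the paper.}
Section~\ref{sec:prelims} introduces the signed problem and its relaxation. Section~\ref{sec:structure} gives the reductions, the branching step, and the running time bound. Section~\ref{sec:excess} describes what happens when the gap drops by at most $2$, and Section~\ref{sec:cases} uses this to choose the branching vertex. We close with open problems in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Signed graphs}

A \emph{signed graph} is a multigraph $G=(V,E)$ in which every edge $e$ has a sign $\sigma(e)\in\{+1,-1\}$. One vertex $r$ is designated as the \emph{root}. We write $d(v)$ for the degree of $v$.

An \emph{assignment} is a vector $x\in\{-1,0,+1\}^V$ with $x_r=+1$. Its \emph{support} is the set of vertices with nonzero value, and $x$ is \emph{integral} if its support is $V$. An edge $e=uv$ with both endpoints in the support is \emph{satisfied} if $x_u=\sigma(e)x_v$, and \emph{violated} otherwise. To \emph{flip} a vertex is to negate its value.

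\defproblem{\rootbal}{A signed graph $G$ with a root $r$, and an integer $k$ (the \emph{budget}).}{Decide whether some integral assignment violates at most $k$ edges.}

\edgebip is the special case in which all edges are negative and the root is an arbitrary vertex. We discard the isolated vertices of the input graph, so that $n=\Oh(m)$.

\subsection{LP branching}

The \emph{cost} of a vector $x\in\mathbb{Z}^V$ is
\[
f(x)=\sum_{e=uv\in E}|x_u-\sigma(e)x_v| .
\]
For an integral assignment, this is twice the number of violated edges. An integral assignment is \emph{optimal} if it has minimum cost among the integral ones.

For a vertex $v$ and a sign $c$, with $c=+1$ if $v=r$, let $\varphi(v,c)$ be the minimum cost of an assignment $x$ with $x_v=c$. In particular, $\varphi(r,+1)$ is the minimum cost of any assignment. We call an assignment $z$ \emph{tight at $v$} if $z_v\neq0$ and $f(z)=\varphi(v,z_v)$. Note that an assignment of minimum cost is tight at every vertex of its support.

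The next two lemmas are known~\cite{hhs,iwy}. We include short proofs.

\begin{lemma}[computing the relaxation]\label{lem:flow}
Given $v$, $c$, and an integer $b\geq0$, in time $\Oh((b+1)(n+m))$ one can either find an assignment $z$ with $z_v=c$ that is tight at $v$, or conclude that $\varphi(v,c)>b$.
\end{lemma}
\begin{proof}
Build a graph on $V\times\{+1,-1\}$ in which every edge $e=uw$ of $G$ has two copies, joining $(u,s)$ to $(w,\sigma(e)s)$ for $s=\pm1$. Consider a set $Z$ that contains $(r,+1)$ and $(v,c)$ but neither $(r,-1)$ nor $(v,-c)$. Then $x_u=\mathbf{1}_Z(u,+1)-\mathbf{1}_Z(u,-1)$ defines an assignment with $x_v=c$. By the triangle inequality, $|x_u-\sigma(e)x_w|$ is at most the number of copies of $e$ leaving $Z$.

Conversely, every assignment $x$ with $x_v=c$ arises from the set $Z=\{(u,x_u):x_u\neq0\}$, and for this set equality holds on every edge. Hence $\varphi(v,c)$ is the size of a minimum cut, and $b+1$ rounds of the Ford--Fulkerson algorithm suffice.
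\end{proof}

\begin{lemma}[persistence]\label{lem:persistence}
Let $z$ be tight at $v$, and let $y$ be an integral assignment with $y_v=z_v$. Let $y'$ agree with $z$ on the support of $z$, and with $y$ elsewhere. Then $f(y')\leq f(y)$.
\end{lemma}
\begin{proof}
Let $z'$ agree with $z$ where $z$ and $y$ are equal, and be $0$ elsewhere. It is an assignment with $z'_v=z_v$, so $f(z')\geq f(z)$.

Put $h=y+2z$. Coordinatewise, $y'=\sgn h$ and $2z'=h-\sgn h$. The maps $t\mapsto\sgn t$ and $t\mapsto t-\sgn t$ are odd and nondecreasing on $\mathbb{Z}$. So for every edge $e=uw$, the numbers $y'_u-\sigma(e)y'_w$ and $2z'_u-2\sigma(e)z'_w$ do not have opposite signs, and their sum is $h_u-\sigma(e)h_w$. Therefore
\[
f(y')+2f(z')=f(h)\leq f(y)+2f(z),
\]
where the last step is the triangle inequality. The lemma follows.
\end{proof}

\section{The structure of the branching algorithm}\label{sec:structure}

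We measure an instance by its budget $k$ and its \emph{gap}
\[
\nu=2k-\varphi(r,+1)\leq 2k .
\]
If $\nu<0$, the algorithm rejects. If $\nu\geq0$ and the root is the only vertex, it accepts; there are no edges in that case, as loops are always removed. Otherwise it performs a reduction or a branching step. We will prove the following.

\begin{theorem}\label{thm:signed}
An instance of \rootbal with $\nu\geq0$ can be solved in time $\Oh(1.3^{\nu}\cdot1.13^{k}\cdot(k+1)\,n(n+m))$.
\end{theorem}

Since $\nu\leq2k$ and $1.3^2\cdot1.13=1.9097<1.91$, this implies Theorem~\ref{thm:main}.

\subsection{Reductions}

At the start, and after every change, we \emph{clean} the instance as follows.
\begin{enumerate}
\item Delete all loops, and decrease $k$ by one for each negative loop.
\item While there are two parallel edges of opposite signs, delete both and decrease $k$ by one.
\item For every vertex $v$ joined to $r$ by negative edges, negate the signs of all edges at $v$.
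\end{enumerate}
With bucket sort this takes linear time. So we may always assume that \emph{there are no loops, parallel edges have equal signs, and all edges at the root are positive}.

To \emph{merge $v\neq r$ into $w$ with sign $s$}, we multiply the sign of every edge at $v$ by $s$, identify $v$ with $w$, and clean. If $w=r$, the resulting vertex is the root.

\begin{lemma}\label{lem:merge}
Cleaning preserves the answer and increases neither $k$ nor $\nu$. Merging $v$ into $w$ with sign $s$ gives a yes-instance if and only if some integral assignment $y$ with $y_v=sy_w$ violates at most $k$ edges. The new budget is at most $k$, and the new gap is at most $2k-\min\{f(x): x_v=sx_w\}\leq\nu$, where $x$ ranges over assignments.
\end{lemma}
\begin{proof}
A positive loop costs nothing. A negative loop, or a pair of parallel edges of opposite signs, costs exactly $2$ in every integral assignment and at most $2$ in every assignment. Deleting it thus lowers $2k$ and the optimal integral cost by $2$, and lowers $\varphi(r,+1)$ by at most $2$. The third cleaning step only renames the value $x_v$ to $-x_v$. This proves the first claim.

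For the rest, observe that before cleaning, the assignments of the merged graph are exactly the old assignments with $x_v=sx_w$, and they have the same costs.
\end{proof}

Each of our reductions is a single merge. By Lemma~\ref{lem:merge}, it is safe as long as some optimal integral assignment has $y_v=sy_w$.

\begin{reduction}[Majority Reduction]
If at least half of the edges at a vertex $v\neq r$ lead to one vertex $w$, merge $v$ into $w$ with the common sign of these edges. If $v\neq r$ is isolated, merge it into $r$ with sign $+1$.
\end{reduction}

If the edges $vw$ are violated, then flipping $v$ satisfies them and does not increase the cost, so the rule is safe. When it does not apply, every vertex other than $r$ has degree at least $3$.

For $v\neq r$, let $p(v)$ be the number of edges between $v$ and $r$. We call $v$ \emph{light} if $d(v)=2p(v)+1$, and we let $L$ be the set of light vertices. For a sign $c$, we define
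\[
\alpha_c(v)=\text{the number of edges of sign $c$ that lead from $v$ to $L\cup\{r\}$}.
\]
In subscripts we abbreviate $\pm1$ to $\pm$.

\begin{reduction}[Degree-Three Reduction]
Suppose $v\neq r$ has exactly three edges $e_+$, $e_-$, and $e=vw$, where $e_+$ is positive, $e_-$ is negative, and both of them lead to $L\cup\{r\}$. Merge $v$ into $w$ with sign $\sigma(e)$.
\end{reduction}

To see that this is safe, take an optimal integral assignment that violates $e$. Flip $v$, so that $e$ becomes satisfied. Let $c$ be the new value of $v$, and let $e_c=vu$.

Suppose $e_c$ is now violated. Then $u$ has value $-1$, so $u$ is light. Also $u\neq w$, as parallel edges have equal signs. Flip $u$ as well. This keeps $e$ satisfied, and it repairs $e_c$ and the $p(u)$ edges from $u$ to $r$. Besides these, $u$ has only $p(u)$ edges.

Whether or not we flipped $u$, the number of violated edges not incident to $v$ has not grown. At $v$, at least one edge was violated before, and now only $e_{-c}$ can be. So the new assignment is optimal and satisfies $e$.

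\begin{reduction}[Tight Pair Reduction]
Given an assignment $z$ that is tight at two distinct vertices $u$ and $v$, where $v\neq r$, merge $v$ into $u$ with sign $z_uz_v$.
\end{reduction}

Let $y$ be an optimal integral assignment. If $y$ differs from $z$ at both $u$ and $v$, then $y_uy_v=z_uz_v$ already. Otherwise, Lemma~\ref{lem:persistence} gives an optimal integral assignment that agrees with $z$ at both vertices. So this rule is safe too.

The first two rules can be tested in linear time. We do not search exhaustively for the third, but apply it whenever we come across a suitable $z$.

\subsection{Branching step}

To \emph{branch on $v\neq r$}, we recurse for each $c\in\{+1,-1\}$ on the instance obtained by merging $v$ into $r$ with sign $c$. We accept if either call accepts, which is correct by Lemma~\ref{lem:merge}. Define
\[
\delta_c(v)=\varphi(v,c)-\varphi(r,+1).
\]

\begin{lemma}\label{lem:branch}
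Suppose the Majority Reduction does not apply, and we branch on $v$. In branch $c$, the gap drops by at least $\delta_c(v)$ and the budget drops by at least $\alpha_{-c}(v)$.
\end{lemma}
\begin{proof}
The first bound is part of Lemma~\ref{lem:merge}. For the second, note that the merge makes all edges counted by $\alpha_{-c}(v)$ negative. Those that led to $r$ become negative loops. Those that led to a light vertex $u$ become negative edges $ur$. There are at most $p(u)$ of them, since the Majority Reduction does not apply to $u$, so each cancels against its own positive edge $ur$. Thus cleaning decreases $k$ once for every counted edge.
\end{proof}

Following~\cite{ppw}, we say that a branching step \emph{fulfills} the vector $[\nu_1,k_1;\nu_2,k_2]$ if its two branches can be ordered so that in the $i$-th one the gap drops by at least $\nu_i$ and the budget by at least $k_i$. We call the following four vectors \emph{good}. For each of them, the weight $\sum_{i=1,2}1.3^{-\nu_i}\,1.13^{-k_i}$ is less than $1$.
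\[
\begin{array}{l|cccc}
\text{vector} & [3,0;3,0] & [2,0;3,1] & [2,1;2,2] & [1,3;2,2]\\ \hline
\text{weight, rounded up} & 0.911 & 0.995 & 0.988 & 0.997
\end{array}
\]

\subsection{Running time bound}

Sections~\ref{sec:excess} and~\ref{sec:cases} establish the following lemma.

\begin{lemma}\label{lem:step}
Given a clean instance with $\nu\geq0$ and at least two vertices, in time $\Oh((k+1)(n+m))$ one can find either an applicable reduction or a branching step that fulfills a good vector.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
In each recursive call we check the termination conditions, using Lemma~\ref{lem:flow} with $b=2k$ if $k\geq0$, and then perform the step given by Lemma~\ref{lem:step}. This takes time $\Oh((k+1)(n+m))$. Every step removes a vertex, so the recursion has depth less than $n$.

It remains to count the leaves. We claim that if $\nu\leq a$ and $k\leq b$ for some integers $a,b\geq-3$, then there are at most $1.3^{a+3}\,1.13^{b+3}$ of them. We use induction on the number of vertices. The bound is at least $1$, so it holds when the call terminates. Otherwise $2k\geq\nu\geq0$, so $a,b\geq0$. A reduction increases neither $\nu$ nor $k$. After a branching step, the induction hypothesis applies to the $i$-th branch with $a-\nu_i\geq-3$ and $b-k_i\geq-3$. The two resulting bounds sum to less than $1.3^{a+3}\,1.13^{b+3}$, because the weight of the vector is less than $1$.
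\end{proof}

When the algorithm accepts, undoing the steps along the accepting path produces an integral assignment, and hence the edges to delete.

\section{Low excess assignments}\label{sec:excess}

We begin the proof of Lemma~\ref{lem:step}. We may assume that the Majority and Degree-Three Reductions do not apply. In particular, $d(v)\geq3$ for all $v\neq r$.

Compute an assignment of minimum cost. If its support contains a vertex $v\neq r$, then it is tight at $r$ and $v$, and we have found a Tight Pair Reduction. So assume that its support is $\{r\}$, which means that $\varphi(r,+1)=d(r)\leq2k$. The \emph{excess} of an assignment $z$ is $\Delta(z)=f(z)-d(r)\geq0$. Thus $\delta_c(v)$ is the least excess of an assignment that gives $v$ the value $c$.

For $v\neq r$ in the support of $z$, let $z^v$ be $z$ with the value of $v$ reset to $0$. Passing from $z^v$ to $z$ lowers by $1$ the cost of each edge at $v$ that $z$ satisfies, and raises by $1$ the cost of every other edge at $v$. Hence, if $z$ satisfies exactly $q$ edges at $v$, then
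\begin{equation}\label{eq:count}
\Delta(z)=\Delta(z^v)+d(v)-2q .
\end{equation}

\begin{lemma}\label{lem:excess}
Given $v\neq r$ and a sign $c$, in time $\Oh((k+1)(n+m))$ one can either find a Tight Pair Reduction, or conclude that one of the following holds:
\begin{enumerate}
\item[(a)] $\delta_c(v)=1$, the vertex $v$ is light, and $c=+1$;
\item[(b)] $\delta_c(v)=2$ and $\alpha_c(v)\geq1$; moreover, if $c=-1$ and $\alpha_-(v)=1$, then $d(v)=3$;
\item[(c)] $\delta_c(v)\geq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:flow} with $b=d(r)+2$. Either (c) holds, or we get an assignment $z$ with $z_v=c$ that is tight at $v$ and has excess at most $2$. Let $q$ be the number of edges at $v$ that $z$ satisfies. We treat the three values of the excess in increasing order.

\smallskip\noindent\emph{Excess $0$.} Then $z$ is tight at $r$ and $v$, and we have found a reduction.

\smallskip\noindent\emph{Excess $1$.} Suppose the support contains a vertex $u\notin\{r,v\}$, and compute $\delta_{z_u}(u)\leq1$. If it equals $1$, then $z$ is tight at $u$ and $v$. If it equals $0$, then the previous case, applied to $u$ and $z_u$, finds a reduction.

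Otherwise the support is $\{r,v\}$, and \eqref{eq:count} gives $d(v)=2q+1$. So $q\geq1$. The satisfied edges at $v$ lead to $r$ and are positive. Hence $c=+1$ and $q=p(v)$, which gives (a).

\smallskip\noindent\emph{Excess $2$.} Suppose the support contains a vertex $u\notin\{r,v\}$ such that $u\notin L$ or $z_u=-1$, and compute $\delta_{z_u}(u)\leq2$. If it equals $2$, then $z$ is tight at $u$ and $v$. If it is smaller, we apply the previous cases to $u$ and $z_u$. By the choice of $u$ they cannot end with (a), so they find a reduction.

Otherwise, every vertex of the support except $v$ lies in $L\cup\{r\}$ and has value $+1$. So every satisfied edge at $v$ has sign $c$ and leads to $L\cup\{r\}$, whence $q\leq\alpha_c(v)$. By \eqref{eq:count},
\[
3\leq d(v)=2q+2-\Delta(z^v),
\]
so $\alpha_c(v)\geq q\geq1$. Finally, let $c=-1$ and $\alpha_-(v)=1$. Then $q=1$. The satisfied edge at $v$ is negative, so it leads to a vertex $u\neq r$ of the support. If $\Delta(z^v)=0$, then $z^v$ is tight at $r$ and $u$, and we have found a reduction. If not, the displayed formula gives $d(v)=3$, and (b) holds.

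\smallskip
In total, Lemma~\ref{lem:flow} is used at most three times, always with $b\leq2k+2$.
\end{proof}

\section{The cases of the branching algorithm}\label{sec:cases}

Choose a vertex $v\neq r$, taking one that is not light if possible. Run the algorithm of Lemma~\ref{lem:excess} on $v$ for both signs. If it finds a reduction, we are done. Otherwise we branch on $v$. Dropping $v$ from the notation, Lemma~\ref{lem:branch} says that this step fulfills
\[
[\delta_+,\alpha_-;\ \delta_-,\alpha_+].
\]
We check that it therefore fulfills a good vector.

\subsection{Case 1: the vertex $v$ is not light}

By Lemma~\ref{lem:excess}, both $\delta_+$ and $\delta_-$ are at least $2$.
\begin{itemize}
\item If both are at least $3$, the step fulfills $[3,0;3,0]$.
\item If $\delta_c=2$ and $\delta_{-c}\geq3$ for some sign $c$, then $\alpha_c\geq1$, and the step fulfills $[2,0;3,1]$.
\item If both equal $2$, then $\alpha_+,\alpha_-\geq1$. Were $\alpha_-$ equal to $1$, Lemma~\ref{lem:excess}(b) would give $d(v)=3$, and the Degree-Three Reduction would apply to $v$. So $\alpha_-\geq2$, and the step fulfills $[2,1;2,2]$.
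\end{itemize}

\subsection{Case 2: all vertices other than the root are light}

By Lemma~\ref{lem:excess}, we have $\delta_+\geq1$ and $\delta_-\geq2$. Let $p=p(v)$, and note that $p\geq1$ because $d(v)\geq3$.

Suppose $v$ has a positive edge to a vertex $u\neq r$. Let $z$ be $+1$ on $\{r,u,v\}$ and $0$ elsewhere. Since $u$ is light, \eqref{eq:count} gives $\Delta(z^v)=1$. Using \eqref{eq:count} again, we get $\Delta(z)\leq1+(2p+1)-2(p+1)=0$, contrary to $\delta_+\geq1$.

Hence $v$ has $p$ positive edges to $r$ and $p+1$ negative edges to $L$, that is, $\alpha_+=p$ and $\alpha_-=p+1$. As the Degree-Three Reduction does not apply, $p\geq2$. So the step fulfills $[1,3;2,2]$.

\medskip
This proves Lemma~\ref{lem:step}, and with it Theorems~\ref{thm:signed} and~\ref{thm:main}.

\section{Conclusions}\label{sec:conc}

LP-guided branching alone, measured by the gap and the budget, is enough to solve \edgebip faster than $2^k$. Two questions raised in~\cite{ppw} remain.
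\begin{itemize}
\item How small can the base be? We made no attempt to refine the four vectors. A natural first target is $[2,0;3,1]$.
\item Can a base below $2$ be combined with linear dependence on the input size? Our factor $n$ arises only because the relaxation is solved anew after every merge.
\end{itemize}

\end{document}
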